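\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}

\title{\textbf{Carleman's inequality beyond the ball}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carleman's inequality holds on all simply connected plane domains, whereas its known sharp analogues for harmonic and poly-harmonic functions in higher dimensions hold on the ball. We prove a Carleman-type inequality with the Euclidean isoperimetric constant for subharmonic functions on every bounded convex domain in $\R^n$, and we determine the cases of equality. We then prove the full $L^n$ form of Carleman's inequality, with the same constant, on all domains $C^3$ close to a ball. The inequality can fail on non-convex topological balls, and it fails if subharmonicity of $u$ is relaxed to subharmonicity of $e^{\varepsilon u}$. The $L^n$ form on a general convex domain is left open.
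\end{abstract}

\section{\textbf{Introduction}}

This paper asks on which domains $\Omega\subset\R^n$ the metric $e^{2u}|dx|^2$ satisfies the Euclidean isoperimetric inequality for every subharmonic function $u$. In the plane, the Riemann mapping theorem reduces the simply connected case to the disc. In higher dimensions we replace it by a monotonicity formula for the entropy of harmonic measure, whose sign comes from Minkowski's inequality for total mean curvature.

Throughout, $n\geq3$, $m=n-1$, $B_n$ is the unit ball, $\sigma=|\partial B_n|$, and
$$S_n=|B_n|^{\frac1n}\sigma^{-\frac1m}=n^{-\frac1n}\sigma^{-\frac1{nm}}$$
is the isoperimetric constant. Subharmonic functions on $\Omega$ are assumed continuous on $\overline\Omega$. We begin with the simplest case of our results.

\begin{corollary}
Let $\Omega\subset\R^n$ be a bounded convex domain and let $u$ be subharmonic on $\Omega$. Then
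\begin{equation}\label{mean}
|\Omega|^{\frac1n}\exp\Big(\frac1{|\Omega|}\int_\Omega u\Big)\leq S_n\|e^u\|_{L^{n-1}(\partial\Omega)}.
\end{equation}
Equality holds if and only if $\Omega$ is a ball and $u$ is constant.
\end{corollary}

For $u=0$ this is the isoperimetric inequality. The literal analogue of Carleman's inequality is the stronger statement
\begin{equation}\label{full}
\|e^u\|_{L^n(\Omega)}\leq S_n\|e^u\|_{L^{n-1}(\partial\Omega)}.
\end{equation}
The two are linked by the Gibbs variational principle
\begin{equation}\label{gibbs}
\log\|e^u\|_{L^n(\Omega)}=\sup_\theta\Big(\int_\Omega u\theta-\frac1n\int_\Omega\theta\log\theta\Big).
\end{equation}
The supremum is over probability densities on $\Omega$, and it is attained when $\theta$ is proportional to $e^{nu}$. Our first theorem gives the sharp bound for all concave densities.

\begin{theorem}
Let $\Omega\subset\R^n$ be a bounded convex domain, $\theta$ a concave probability density on $\Omega$, and $u$ a subharmonic function on $\Omega$. Then
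\begin{equation}\label{main}
\exp\Big(\int_\Omega u\theta-\frac1n\int_\Omega\theta\log\theta\Big)\leq S_n\|e^u\|_{L^{n-1}(\partial\Omega)}.
\end{equation}
Equality holds if and only if $\Omega$ is a ball and both $\theta$ and $u$ are constant.
\end{theorem}

Near the ball the restriction on $\theta$ can be removed. No smallness is required of $u$.

\begin{theorem}
There is $\delta_n>0$ with the following property. If $\Omega=\Psi(B_n)$ with $\|\Psi-\mathrm{id}\|_{C^3(\overline{B_n})}<\delta_n$, then \eqref{full} holds for every subharmonic function $u$ on $\Omega$. The inequality is strict unless $\Omega$ is a ball.
\end{theorem}

The last theorem shows that the hypotheses on $u$ and on $\Omega$ are both needed. By Jensen's inequality, a counterexample to \eqref{mean} is also a counterexample to \eqref{full}.

\begin{theorem}
{\rm(a)} For every $\varepsilon>0$ there are convex domains, arbitrarily close to $B_n$ in $C^\infty$, on which \eqref{mean} fails for some $u$ with $e^{\varepsilon u}$ harmonic.

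{\rm(b)} There is a Lipschitz domain, homeomorphic to a ball, on which \eqref{mean} fails for some $u$ that is harmonic near its closure.
\end{theorem}

We conjecture that \eqref{full} holds on every bounded convex domain. We have not proved this; Remark 3 explains the obstacle.

\section{\textbf{Some related literature}}

Carleman \cite{Ca} proved \eqref{full} for $n=2$. Beckenbach and Rad\'o \cite{BR} deduced the isoperimetric inequality on simply connected surfaces of non-positive curvature.

In higher dimensions, let $P$ denote harmonic extension to $B_n$. Hang, Wang and Yan \cite{HWY1} proved that, with the measures on $B_n$ and $\partial B_n$ normalized to have mass one,
\begin{equation}\label{hwy}
\|Pf\|_{\frac{2n}{n-2}}\leq\|f\|_{\frac{2(n-1)}{n-2}}.
\end{equation}
Thus \eqref{full} holds on the ball whenever $e^{\frac{n-2}2u}$ is subharmonic. Chen \cite{Ch} placed \eqref{hwy} in a family of conformally invariant inequalities on the ball, whose endpoint is a Carleman inequality for poly-harmonic functions. That paper is our starting point. Chen, Gui and Zhang \cite{CGZ} recently obtained weighted Carleman and Huber inequalities, also on the ball.

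For other domains, the conformally invariant theory points in the opposite direction. Hang, Wang and Yan \cite{HWY2} conjectured that the best isoperimetric constant for scalar-flat conformal metrics is strictly \emph{larger} than $S_n$ unless the domain is conformal to a ball. Jin and Xiong \cite{JX} proved this in several cases, including $n\geq12$ when the boundary has a non-umbilic point. Theorem 2 shows that for subharmonic $u$ the ball is instead a local maximizer. Theorem 3(a) shows that this reversal occurs only at the logarithmic endpoint.

Sharp isoperimetric inequalities on arbitrary domains are known under curvature assumptions of a different kind. See \cite{CGW,OAI} for non-positive sectional curvature and \cite{LX} for $Q$-curvature. Subharmonicity of $u$ gives no sign for either of these.

\textbf{Remark 1.} Let $\Omega$ be smooth and convex. Let $\omega$ be the density on $\partial\Omega$ of the exit point of Brownian motion started uniformly in $\Omega$. Applying Corollary 1 to the harmonic extension of $\frac1m\log\omega$ gives
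$$|\partial\Omega^*|\leq\exp\Big(-\int_{\partial\Omega}\omega\log\omega\Big)\leq|\partial\Omega|,$$
where $\Omega^*$ is a ball of the same volume and the second inequality is Jensen's. So the entropy of $\omega$ lies between the two sides of the isoperimetric inequality.

\textbf{Remark 2.} The integral of $|\nabla v|\log|\nabla v|$ used below is familiar from the work of Jones and Wolff \cite{JW} on the dimension of harmonic measure. The third order effect behind Theorem 3(b) is due to Wolff \cite{Wo}; we give an explicit version of it. Deriving an isoperimetric inequality from a curvature inequality for a family of hypersurfaces is the strategy of Kleiner \cite{Kl} and Schulze \cite{Sz}. The compactness argument in Lemma 4 follows the pattern of Bianchi and Egnell \cite{BE}; compare \cite{FPR}.

\section{\textbf{Proof of Theorem 1}}

We use two known results.

\emph{Minkowski's inequality} \cite[Chapter 7]{Sc}. Let $K\subset\R^n$, $n\geq 3$, be a convex body with $C^2$ boundary, and let $H$ be the sum of the principal curvatures. Then
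\begin{equation}\label{mink}
D(K):=\frac1m\int_{\partial K}H-\sigma^{\frac1m}|\partial K|^{1-\frac1m}\geq0,
\end{equation}
with equality only for balls.

\emph{Kennington's theorem} \cite{Ke}. Let $\Omega$ be bounded and convex and let $\theta\geq0$ be concave. If $v\in C^2(\Omega)\cap C(\overline\Omega)$ solves
\begin{equation}\label{pot}
-\Delta v=\theta\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega,
\end{equation}
then $v^{1/3}$ is concave.

A concave probability density on $\Omega$ is positive, bounded and locally Lipschitz. Theorem 1 therefore follows from the next lemma.

\begin{lemma}
Let $\Omega$ be a bounded convex domain and let $\theta$ be a positive, bounded, locally H\"older continuous probability density on $\Omega$. Suppose that some positive power of the solution $v$ of \eqref{pot} is concave. Put $K_t=\{v\geq t\}$ and $T=\max v$. Then every subharmonic $u$ satisfies
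\begin{equation}\label{deficit}
\int_\Omega u\theta-\frac1n\int_\Omega\theta\log\theta+\int_0^TD(K_t)\,dt\leq\log\big(S_n\|e^u\|_{L^m(\partial\Omega)}\big).
\end{equation}
In particular \eqref{main} holds, with equality if and only if $\Omega$ is a ball and $\theta$ and $u$ are constant.
\end{lemma}

\emph{Proof of Lemma 1.} By the concavity assumption, every critical point of $v$ is a maximum point. Hence for $0<t<T$ the set $K_t$ is a convex body with $C^2$ boundary $\Gamma_t$. The convex set $K_T$ has empty interior because $\theta>0$, so it has measure zero.

Write $g=|\nabla v|$ and $y=\theta/g$, and define
$$M(t)=\int_{K_t}\theta=\int_{\Gamma_t}g,\qquad Y(t)=\int_{\Gamma_t}y,$$
$$E(t)=\int_{K_t}\theta\log\theta,\qquad A(t)=\int_{\Gamma_t}g\log g.$$
The quantity that will be monotone is
$$\Phi=\frac1n(E-M\log M)-\frac1m(A-M\log M)+M\log S_n.$$

By the coarea formula, $M'=-Y$ and $E'=-\int_{\Gamma_t}y\log\theta$. The outer normal of $\Gamma_t$ is $\nu=-\nabla v/g$, and $\Delta v=v_{\nu\nu}-Hg$. Therefore
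$$\operatorname{div}(\log g\,\nabla v)=v_{\nu\nu}-\theta\log g=Hg-\theta(1+\log g).$$
The divergence theorem between two level sets gives
$$A'=\int_{\Gamma_t}H-\int_{\Gamma_t}y(1+\log g).$$
Using $\log\theta=\log y+\log g$ and $\frac1m-\frac1n=\frac1{nm}$, we obtain
\begin{equation}\label{deriv}
-\Phi'=\frac1m\int_{\Gamma_t}H+\frac1{nm}\int_{\Gamma_t}y\log\frac{yM}{g}+\frac{m-1}{nm}\int_{\Gamma_t}y\log y-\frac Yn+Y\log S_n.
\end{equation}

Both $g/M$ and $1/|\Gamma_t|$ are probability densities on $\Gamma_t$. So Jensen's inequality gives
\begin{equation}\label{jensen}
\int_{\Gamma_t}y\log\frac{yM}g\geq Y\log Y,\qquad\int_{\Gamma_t}y\log y\geq Y\log\frac Y{|\Gamma_t|}.
\end{equation}
Put $z=Y/n$ and $b=\sigma^{\frac1m}|\Gamma_t|^{1-\frac1m}$. Inserting \eqref{jensen} and the value of $S_n$ into \eqref{deriv}, we find
\begin{equation}\label{mono}
-\Phi'\geq D(K_t)+\Big(z\log\frac zb-z+b\Big)\geq D(K_t)\geq0.
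\end{equation}

As $t\to T$ we have $|K_t|\to0$ and $\sup_{\Gamma_t}g\to0$, while $|\Gamma_t|\leq|\partial\Omega|$ by convexity. Thus $M$, $E$ and $A$ tend to zero, and so does $\Phi$. Consequently
\begin{equation}\label{Phi}
\Phi(t)\geq\int_t^TD(K_s)\,ds.
\end{equation}

Now let $u$ be subharmonic. Green's formula for $v-t$ and a mollification of $u$ shows that $\int_{K_t}u\theta\leq\int_{\Gamma_t}ug$. By Jensen's inequality,
$$\int_{\Gamma_t}\frac gM\Big(mu-\log\frac gM\Big)\leq\log\int_{\Gamma_t}e^{mu}.$$
Together these give
$$\frac1M\int_{K_t}u\theta-\frac1n\Big(\frac EM-\log M\Big)+\frac{\Phi}M\leq\log\big(S_n\|e^u\|_{L^m(\Gamma_t)}\big).$$
Let $t\to0$. Then $M\to1$ and the convex bodies $K_t$ converge to $\overline\Omega$, so their boundary measures converge weakly. With \eqref{Phi} this proves \eqref{deficit}.

If equality holds in \eqref{main}, then $\Phi(0+)=0$. Hence equality holds in \eqref{jensen} and \eqref{mono} for all $t$. Each $K_t$ is then a ball, say with center $c(t)$ and radius $r(t)$. Moreover $y$ and $g$ are constant on $\Gamma_t$, and $z=b$ means that $y=n/r$.

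The support function $c(t)\cdot\nu+r(t)$ of $K_t$ has $t$-derivative $-1/g$, which does not depend on $\nu$. So the balls are concentric, $\Omega$ is a ball, and $v$ is radial. The equation for $v$ becomes
$$\frac d{dr}(r^mg)=r^m\theta=nr^{m-1}g.$$
Thus $g$ is proportional to $r$, and $\theta$ is constant.

On a ball, the mean of $u$ is at most its boundary mean, with equality only if $u$ is harmonic. The remaining step is Jensen's inequality on the boundary, where equality forces constant boundary values. So $u$ is constant. The converse is immediate. \qed

\textbf{Remark 3.} For a general density $\theta$ the sets $K_t$ need not be convex, and \eqref{mink} is false for general non-convex sets. This is what prevents us from proving \eqref{full} on all convex domains. In the plane the corresponding step is the Gauss--Bonnet formula, which does not require convexity.

\section{\textbf{Proof of Theorem 2}}

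It suffices to take an arbitrary sequence $\Omega_j=\Psi_j(B_n)$ with $\Psi_j\to\mathrm{id}$ in $C^3(\overline{B_n})$, and to prove the conclusion for large $j$. These domains are then convex. We first construct a critical point of the quotient in \eqref{full} to which Lemma 1 applies. We then show that this critical point is a global maximizer.

We use $\Psi_j$ to identify functions on $\overline{\Omega_j}$ with functions on $\overline{B_n}$. Let $P_j$ be harmonic extension in $\Omega_j$. Let $R_j\theta=-\partial_\nu v$, where $v$ solves \eqref{pot} in $\Omega_j$, and let $R$ be the same operator for the ball. Green's formula gives
\begin{equation}\label{green}
\int_{\Omega_j}(P_jf)\,\theta=\int_{\partial\Omega_j}f\,R_j\theta.
\end{equation}

Fix $0<\alpha<1$. The pulled back metrics converge to the Euclidean metric in $C^2$. By the Schauder and $W^{2,r}$ theories for the Dirichlet problem \cite[Theorems 6.14, 8.34, 9.15]{GT} and the continuity of inversion, the solution operators converge in operator norm. In particular,
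\begin{align*}
P_j\to P&\quad\text{as operators }C^{1,\alpha}(\partial B_n)\to C^{1,\alpha}(\overline{B_n}),\\
R_j\to R&\quad\text{as operators }C^\alpha(\overline{B_n})\to C^{1,\alpha}(\partial B_n).
\end{align*}
By the Sobolev trace inequality, also $R_j\to R$ in norm from $L^r(B_n)$ to $L^{\frac{mr}{n-r}}(\partial B_n)$ for $1<r<n$. Using \eqref{green} and duality, we get
\begin{equation}\label{conv}
\|P_j-P\|_{L^s(\partial B_n)\to L^{ns/m}(B_n)}\to0\qquad(1<s<\infty).
\end{equation}

\begin{lemma}
For large $j$ there is a harmonic function $u_j$ on $\Omega_j$, with $u_j\to0$ in $C^{1,\alpha}$, such that the probability densities
$$\theta_j=\frac{e^{nu_j}}{\int_{\Omega_j}e^{nu_j}},\qquad\omega_j=\frac{e^{mu_j}}{\int_{\partial\Omega_j}e^{mu_j}}$$
satisfy $R_j\theta_j=\omega_j$. Inequality \eqref{full} holds for $u_j$, and it is strict unless $\Omega_j$ is a ball.
\end{lemma}

\emph{Proof of Lemma 2.} Let $X$ be the space of functions in $C^{1,\alpha}(\partial B_n)$ with mean zero, and let $\Pi$ denote subtraction of the mean. Near $0\in X$ define
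$$F_j(\psi)=\frac1m\Pi\log R_j\big(e^{nP_j\psi}\big).$$
These maps converge in $C^1$ near $0$ to the corresponding map $F$ for the ball.

If $Y_l$ is a spherical harmonic of degree $l\geq0$, then $RPY_l=Y_l/(n+2l)$. So $F(0)=0$, and $DF(0)=\frac{n^2}mRP$ is a compact operator on $X$. Its eigenvalues are
$$\frac{n^2}{(n-1)(n+2l)},\qquad l\geq1,$$
and they are all less than $1$ because $n\geq3$. Hence $I-DF(0)$ is invertible. The implicit function theorem gives fixed points $\psi_j$ of $F_j$ with $\psi_j\to0$.

Put $u_j=P_j\psi_j$. Then $R_j\theta_j$ is proportional to $\omega_j$. Both have integral one by \eqref{green}, so they are equal.

The solutions $v_j$ of \eqref{pot} for $\theta_j$ converge in $C^2(\overline{B_n})$ to a positive multiple of $1-|x|^2$. So $v_j$ is concave on $\Omega_j$ for large $j$, and Lemma 1 applies. Since $\theta_j$ attains the supremum in \eqref{gibbs} for $u_j$, the last assertion follows. \qed

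For the rest of this section let
$$p=\frac{4m}{n-2},\qquad q=\frac{4n}{n-2}.$$
Norms without an indicated measure refer to the normalized measures on $B_n$ and $\partial B_n$.

\begin{lemma}
If $f_j\geq0$, $\|f_j\|_p\to1$ and $\liminf\|Pf_j\|_q\geq1$, then $f_j\to1$ in $L^p(\partial B_n)$.
\end{lemma}

\emph{Proof of Lemma 3.} Let $W_j=P(f_j^2)-(Pf_j)^2\geq0$. Applying \eqref{hwy} to $f_j^2$, we get
$$\|W_j\|_{q/2}^{q/2}\leq\|P(f_j^2)\|_{q/2}^{q/2}-\|Pf_j\|_q^q\leq\|f_j\|_p^q-\|Pf_j\|_q^q.$$
Hence $W_j\to0$ in $L^{q/2}$.

The Poisson kernel $k(x,\xi)$ satisfies $(1-|x|)|\nabla_xk|\leq Ck$, and
$$\nabla Pf_j(x)=\int_{\partial B_n}\nabla_xk(x,\xi)\big(f_j(\xi)-Pf_j(x)\big)\,d\xi.$$
By the Cauchy--Schwarz inequality, $(1-|x|)|\nabla Pf_j|\leq CW_j^{1/2}$. Let $a_j$ be the mean of $f_j$, which is also the mean of $Pf_j$. The weighted Poincar\'e inequality on the ball \cite{BS} gives
$$\|Pf_j-a_j\|_q\leq C\big\|(1-|x|)\nabla Pf_j\big\|_q\to0.$$
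Thus $\liminf a_j\geq1$, and therefore $\|(f_j+1)/2\|_p\to1$. The uniform convexity of $L^p$ finishes the proof. \qed

\begin{lemma}
For large $j$ and all continuous $f\geq0$ on $\partial\Omega_j$,
$$\|P_jf\|_{L^q(\Omega_j,\theta_j)}\leq\|f\|_{L^p(\partial\Omega_j,\omega_j)}.$$
\end{lemma}

\emph{Proof of Lemma 4.} Suppose that along a subsequence the inequality fails for some $f_j$. After pulling back, the densities of the two measures converge uniformly to those of the normalized measures on the ball and the sphere. By \eqref{conv} and Lemma 3, we may multiply $f_j$ by a constant so that
$$f_j=1+g_j,\qquad g_j\geq-1,\qquad\int_{\partial\Omega_j}g_j\omega_j=0,\qquad\|g_j\|_p\to0.$$
Here $\epsilon_j=\|g_j\|_2>0$, since constants give equality. By \eqref{green} and Lemma 2, $\int_{\Omega_j}(P_jg_j)\theta_j=0$.

Write $\varphi_s(t)=(1+t)^s-1-st$ for $t\geq-1$. Since $(1+a)^{q/p}\geq1+\frac qpa$ for $a\geq0$, the failure of the inequality implies
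\begin{equation}\label{fail}
\frac qp\int_{\partial\Omega_j}\varphi_p(g_j)\,\omega_j<\int_{\Omega_j}\varphi_q(P_jg_j)\,\theta_j.
\end{equation}
Fix a small $\eta>0$. Since $q>p>2$, there are $c,C,\delta>0$ such that for $t\geq-1$,
$$\varphi_p(t)\geq c(t^2+|t|^p),\qquad\varphi_p(t)\geq\Big(\frac{p(p-1)}2-\eta\Big)t^2\,\mathbf 1_{\{|t|\leq\delta\}},$$
$$\varphi_q(t)\leq\Big(\frac{q(q-1)}2+\eta\Big)t^2+C|t|^q.$$
We have $\|P_jg_j\|_q^q\leq C\|g_j\|_p^q=o(\|g_j\|_p^p)$, so this term can be absorbed into the left side of \eqref{fail}. This leaves
\begin{equation}\label{fail2}
\Big(\frac qp-o(1)\Big)\int_{\partial\Omega_j}\varphi_p(g_j)\,\omega_j\leq\Big(\frac{q(q-1)}2+\eta\Big)\|P_jg_j\|_2^2.
\end{equation}

Pass to a subsequence with $g_j/\epsilon_j\rightharpoonup\gamma$ in $L^2(\partial B_n)$. Then $\gamma$ has mean zero. Since $\|PY_l\|_2^2=\frac n{n+2l}\|Y_l\|_2^2$, the operator $P$ is compact from $L^2$ to $L^2$, and
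$$\|P\gamma\|_2^2\leq\frac n{n+2}\|\gamma\|_2^2.$$
By \eqref{conv}, $P_jg_j/\epsilon_j\to P\gamma$ in $L^2$. The first lower bound for $\varphi_p$ and \eqref{fail2} now show that $\gamma\neq0$.

The measure of $\{|g_j|>\delta\}$ tends to zero. So $g_j\mathbf 1_{\{|g_j|\leq\delta\}}/\epsilon_j$ also converges weakly to $\gamma$. Divide \eqref{fail2} by $\epsilon_j^2$, and use the second lower bound for $\varphi_p$ and the weak lower semicontinuity of the norm. Letting $j\to\infty$ and then $\eta\to0$, we obtain
$$p-1\leq\frac n{n+2}(q-1).$$
This reads $(3n-2)(n+2)\leq n(3n+2)$, that is, $n\leq2$. This is a contradiction. \qed

\emph{Proof of Theorem 2.} Let $u$ be subharmonic on $\Omega_j$. The function $f=e^{\frac{n-2}4(u-u_j)}$ is subharmonic, so it lies below the harmonic extension of its boundary values. We have $f^q=e^{n(u-u_j)}$ and $f^p=e^{m(u-u_j)}$. Lemma 4 therefore gives
$$\frac{\|e^u\|_{L^n(\Omega_j)}}{\|e^u\|_{L^m(\partial\Omega_j)}}\leq\frac{\|e^{u_j}\|_{L^n(\Omega_j)}}{\|e^{u_j}\|_{L^m(\partial\Omega_j)}}.$$
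By Lemma 2 the right side is at most $S_n$, and it is smaller unless $\Omega_j$ is a ball. \qed

\section{\textbf{Proof of Theorem 3}}

\emph{Proof of (a).} Let $Y_l$ be a spherical harmonic of degree $l\geq2$ with mean square one. The mean of $|\nabla Y_l|^2$ is $\lambda=l(l+m-1)$. For $c\in\R$ and small $t$, put
$$\Omega_t=\{r\xi:\ \xi\in\partial B_n,\ 0\leq r<1+tY_l(\xi)\},\qquad u=\frac1\varepsilon\log\big(1+\varepsilon tc\,r^lY_l\big).$$
Then $\Omega_t$ is convex and $e^{\varepsilon u}$ is harmonic. Up to errors $O(t^3)$,
\begin{align*}
\frac1n\log\frac{|\Omega_t|}{|B_n|}&=\frac m2t^2,\\
\frac1{|\Omega_t|}\int_{\Omega_t}u&=\Big(nc-\frac{\varepsilon nc^2}{2(n+2l)}\Big)t^2,\\
\frac1m\log\Big(\frac1\sigma\int_{\partial\Omega_t}e^{mu}\Big)&=\Big(\frac{m-1}2+\frac\lambda{2m}+(m+l)c+\frac{m-\varepsilon}2c^2\Big)t^2.
\end{align*}
Take $c=-(l-1)/m$. The logarithm of the ratio of the left side of \eqref{mean} to the right side is then
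$$\frac{l-1}{2m}\Big(\frac{2\varepsilon l(l-1)}{m(n+2l)}-n\Big)t^2+O(t^3).$$
This is positive if we first fix $l$ large and then take $t\neq0$ small.

\emph{Proof of (b).} Write points of $\R^n$ as $(x,z)\in\R^m\times\R$. Since $m\geq2$, there are unit vectors $k_1,k_2,k_3\in\R^m$ with sum zero. For $0<\tau<1/3$ put
$$h(x)=-\tau\sum_{i=1}^3\cos(k_i\cdot x),\qquad U(x,z)=-h(x)e^z.$$
Then $h$ is periodic, $\Delta h=-h$, and $U$ is harmonic. Denoting the mean over a period by $\langle\cdot\rangle$, we have
$$\langle h\rangle=0,\qquad\langle|\nabla h|^2\rangle=\langle h^2\rangle,\qquad2\langle h|\nabla h|^2\rangle=\langle h^3\rangle=-\frac32\tau^3.$$
Since $\exp(-he^h)=1-h-\frac12h^2+\frac13h^3+O(\tau^4)$, it follows that
$$\kappa:=\Big\langle e^{U(x,h(x))}\sqrt{1+|\nabla h|^2}\Big\rangle=1-\frac{\tau^3}8+O(\tau^4).$$
Fix $\tau$ so that $\kappa<1$. Choose a convex polytope $Q$ so close to a ball that
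\begin{equation}\label{poly}
|Q|^{\frac1n}>S_n\big(\kappa|\partial Q|\big)^{\frac1m}.
\end{equation}

For each facet $F$ of $Q$, use Euclidean coordinates $(x,z)$ in which $F\subset\{z=0\}$ and $Q\subset\{z\leq0\}$. Choose a smooth function $0\leq\chi_F\leq1$ with compact support in the relative interior of $F$. For large $\ell$, let $Q_\ell$ be the domain obtained by replacing each facet $F$ with the graph
$$z=\ell^{-1}\chi_F(x)h(\ell x).$$
It is a Lipschitz domain homeomorphic to a ball, and its closure lies in each of the half-spaces $\{z<1/\ell\}$.

In that half-space, let $U_{F,\ell}$ be the Poisson integral of the boundary data $\chi_F(x)U(\ell x,1)$. For a unit vector $k$, $\zeta\in\R^m$ and $d\geq0$, we have
$$\big|e^{-d|\ell k+\zeta|}-e^{-d\ell}\big|\leq C\min\{1,|\zeta|/\ell\}.$$
Since $\widehat{\chi_F}$ is integrable, Fourier inversion shows that
$$U_{F,\ell}(x,z)-\chi_F(x)U(\ell x,\ell z)\to0$$
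uniformly on $\{z<1/\ell\}$ as $\ell\to\infty$.

Put $u_\ell=\frac1m\sum_FU_{F,\ell}$. These functions are harmonic near $\overline{Q_\ell}$ and uniformly bounded there, and they tend to zero at every interior point of $Q$. So the left side of \eqref{mean} for $(Q_\ell,u_\ell)$ tends to $|Q|^{1/n}$.

On the graph over a facet, the terms coming from the other facets tend to zero uniformly. Averaging the periodic integrand on the sets $\{\chi_F=1\}$ gives
$$\limsup_{\ell\to\infty}\int_{\partial Q_\ell}e^{mu_\ell}\leq\kappa|\partial Q|+C\sum_F\big|F\cap\{\chi_F\neq1\}\big|,$$
where $C$ is an absolute constant. The cutoffs can be chosen to make the last sum as small as we like. By \eqref{poly}, inequality \eqref{mean} then fails for large $\ell$. \qed

\section{\textbf{Proof of Corollary 1}}

The constant density $\theta=1/|\Omega|$ is concave, and $-\int_\Omega\theta\log\theta=\log|\Omega|$. With this choice \eqref{main} becomes \eqref{mean}, and the equality case is that of Theorem 1. \qed

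\begin{thebibliography}{99}

\bibitem{BR} E. F. Beckenbach and T. Rad\'o, Subharmonic functions and surfaces of negative curvature, Trans. Amer. Math. Soc. 35 (1933), 662--674.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BS} H. P. Boas and E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, Proc. Amer. Math. Soc. 103 (1988), 172--176.

\bibitem{Ca} T. Carleman, Zur Theorie der Minimalfl\"achen, Math. Z. 9 (1921), 154--160.

\bibitem{Ch} S. Chen, A new family of sharp conformally invariant integral inequalities, Int. Math. Res. Not. (2014), 1205--1220.

\bibitem{CGW} S. Chen, M. Ghomi and P. Wang, The isoperimetric inequality and CMC hypersurfaces in Cartan--Hadamard manifolds, arXiv:2609.20517.

\bibitem{CGZ} Z. Chen, C. Gui and S. Zhang, Sharp weighted Carleman and Huber isoperimetric inequalities on the unit ball in higher dimensions, arXiv:2607.18782.

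\bibitem{FPR} R. L. Frank, J. W. Peteranderl and L. Read, Sharp quantitative integral inequalities for harmonic extensions, preprint (2025).

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer, 2001.

\bibitem{HWY1} F. Hang, X. Wang and X. Yan, Sharp integral inequalities for harmonic functions, Comm. Pure Appl. Math. 61 (2008), 54--95.

\bibitem{HWY2} F. Hang, X. Wang and X. Yan, An integral equation in conformal geometry, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1--21.

\bibitem{JX} T. Jin and J. Xiong, On the isoperimetric quotient over scalar-flat conformal classes, arXiv:1709.03644.

\bibitem{JW} P. W. Jones and T. H. Wolff, Hausdorff dimension of harmonic measures in the plane, Acta Math. 161 (1988), 131--144.

\bibitem{Ke} A. U. Kennington, Power concavity and boundary value problems, Indiana Univ. Math. J. 34 (1985), 687--704.

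\bibitem{Kl} B. Kleiner, An isoperimetric comparison theorem, Invent. Math. 108 (1992), 37--47.

\bibitem{LX} M. Li and X. Xu, A sharp isoperimetric inequality and the top order $Q$-curvature, arXiv:2607.06951.

\bibitem{OAI} OpenAI, Generalized Cartan--Hadamard isoperimetry and Euclidean equality rigidity, preprint (2026).

\bibitem{Sc} R. Schneider, Convex Bodies: The Brunn--Minkowski Theory, second edition, Cambridge University Press, 2014.

\bibitem{Sz} F. Schulze, Nonlinear evolution by mean curvature and isoperimetric inequalities, J. Differential Geom. 79 (2008), 197--241.

\bibitem{Wo} T. H. Wolff, Counterexamples with harmonic gradients in $\R^3$, in Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton University Press, 1995, 321--384.

\end{thebibliography}

\end{document}
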